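# Beyond balls: sharp asymptotic topology of high Gaussian excursion sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gayet proved that a high excursion set of a smooth Gaussian field consists mostly of balls, and asked for asymptotics for other diffeomorphism types. On closed manifolds we determine the optimal exponential error in his theorem. For isotropic fields on $\mathbb R^n$ with decreasing covariance, we find exact asymptotics, including the constant, for every higher Betti number and for the number of components of type $S^k\times B^{n-k}$. This gives the first correction to the Euler characteristic formula for the Nazarov–Sodin constant at high levels.

## 1. Results

Write $E_u=\{f\ge u\}$ and $Z_u=\{f=u\}$. Let $N$ count connected components, and let $N_\Sigma$ count those diffeomorphic to $\Sigma$. Homology has real coefficients, and $(\mathcal H,\|\cdot\|)$ is the Cameron–Martin space of $f$. A function of $u\to\infty$ is **$\kappa$-negligible** if it is $O(e^{-(\kappa+\varepsilon)u^2/2})$ for some $\varepsilon>0$.

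### Previous results

For a non-degenerate field of unit variance on a compact $n$-dimensional stratified set $M$ satisfying mild conditions, Gayet [G, Theorem 1.2] proved
$$\mathbb E N_{B^n}(E_u)=(2\pi)^{-\frac{n+1}2}\operatorname{vol}(M)\,u^{n-1}e^{-u^2/2}\,(1+O(1/u)).$$
For locally convex $M$ he showed that $\mathbb EN(E_u)-\mathbb E\chi(E_u)$ is $1$-negligible, where $\mathbb E\chi(E_u)$ is known exactly [AT, Theorem 12.4.2]. He proved the same for $N_{B^n}$ on closed manifolds, and conjectured it for locally convex $M$ [G, Remark 1.9]. He also proved that the higher Betti numbers are $1$-negligible. His Question 3 asks for the asymptotics of $\mathbb EN_\Sigma(E_u)$ when $\Sigma\ne B^n$.

These error bounds count saddles above $u$. For the Bargmann–Fock field, whose covariance is $e^{-|x|^2/2}$, this method cannot give better than $e^{-(3/4+o(1))u^2}$. In the plane, Swerling's bound ([S]; see [BMM]) gives $O(u^{-2}e^{-3u^2/4})$.

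Adler and Samorodnitsky [AS] obtained logarithmic estimates for holes of prescribed shape and depth. The recent papers [BH, CHS] describe high peaks and the typical, convex, clusters. To my knowledge, no sharp high-level asymptotic was known for a type other than the ball, or for a higher Betti number, for fields such as Bargmann–Fock.

### General fields

**Theorem 1.** Let $f$ be an almost surely $C^3$ centred Gaussian field of unit variance on a smooth $n$-manifold $\widetilde M$. Assume that the vector of its first and second derivatives is non-degenerate at each point.

**(a)** Let $M=\widetilde M$ be closed. For $1\le k\le n$ put
$$J_k=\inf\{\|h\|^2:\ h\in\mathcal H,\ H_j(\{h>1\})\neq0\text{ for some }j\ge k\}.$$
Then $J_k\in(1,\infty]$, and
$$\lim_{u\to\infty}\frac2{u^2}\log\mathbb E\sum_{j\ge k}b_j(E_u)=-J_k,\qquad \lim_{u\to\infty}\frac2{u^2}\log\mathbb E\big[N(E_u)-N_{B^n}(E_u)\big]=-J_1 .$$
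Both $\mathbb EN_{B^n}(E_u)$ and $\mathbb EN(E_u)$ equal $\mathbb E\chi(E_u)+O(e^{-\kappa u^2/2})$ for every $\kappa<J_1$. For $\kappa>J_1$, at least one of these two estimates fails.

**(b)** Let $M\subset\widetilde M$ be a compact $n$-manifold with boundary or corners, or an $n$-dimensional convex polytope. The expected number of components of $E_u\cap M$ homeomorphic to $B^n$ equals $\mathbb E\chi(E_u\cap M)$ up to a $1$-negligible error.

Part (b) proves Gayet's conjecture for these spaces. It is stated up to homeomorphism because components meeting $\partial M$ have corners.

### Exact asymptotics

Let $n\ge2$, and let $f$ be a centred stationary Gaussian field on $\mathbb R^n$ with covariance $K$. Assume:

**(I)** $K$ is smooth and radial, and decreases strictly to $0$ as $|x|$ increases.

After normalisation,
$$K(x)=1-\tfrac12|x|^2+\tfrac a8|x|^4-\tfrac b{48}|x|^6+O(|x|^8).$$
The Bargmann–Fock field has $a=b=1$. No rate of decay of $K$ is required.

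The *density* of a function $\phi$ of components is $\lim_{R\to\infty}|B_R|^{-1}\mathbb E\sum_{C\subset B_R}\phi(C)$. For components of $E_u$, let $\beta_k(u)$ be the density of the Betti number $b_k$, and let $\nu_\Sigma(u)$ be the density of components diffeomorphic to $\Sigma$. The density $c_Z(u)$ of components of $Z_u$ is the Nazarov–Sodin constant. For $1\le m\le n$ set
$$\sigma_m=(m+2)a-m,\qquad \kappa_m=\frac{(m+2)a}{\sigma_m}.$$
We shall see that $\sigma_m>0$, so $1<\kappa_1<\dots<\kappa_n$.

**Theorem 2.** Assume (I). Let $1\le k\le n-1$, $m=k+1$, $\ell=n-m$ and $\Sigma_k=S^k\times B^{n-k}$. Then
$$\boxed{\ \nu_{\Sigma_k}(u)\sim\beta_k(u)\sim\Theta_k\,u^{\ell(m+1)-\frac{m(m+3)}2-3}\,e^{-\kappa_{k+1}u^2/2}\ }$$
where $\Theta_k\in(0,\infty)$ is given by (1) below. The difference $\beta_k-\nu_{\Sigma_k}$ is $\kappa_{k+1}$-negligible. For every non-empty bounded open set $D$, the expected number of components of type $\Sigma_k$ contained in $D$ is asymptotic to $|D|\,\nu_{\Sigma_k}(u)$.

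To define the constant, put
$$\sigma=\sigma_m,\qquad\gamma=\frac{2a}\sigma,\qquad c=\frac{(m+4)b-(m+2)a^2}{8\sigma},\qquad \omega=(2\pi)^{m\ell/2}\prod_{j=1}^m\frac{\Gamma(j/2)}{\Gamma((\ell+j)/2)} .$$
Let $T$ be the centred Gaussian cubic form on $\mathbb R^m$ with
$$\mathbb E\,T(y)T(y')=\tfrac b6\langle y,y'\rangle^3+\tfrac{b-a^2}4|y|^2|y'|^2\langle y,y'\rangle .$$
For a positive definite $m\times m$ matrix $Q$, let
$$L(Q,T)=\min_{|\theta|=1}\ \max_{r\ge0}\Big(\tfrac12r^2\langle Q\theta,\theta\rangle+r^3T(\theta)-cr^4\Big).$$
Throughout, Lebesgue measure on symmetric matrices is that of the inner product $\operatorname{tr}(QQ')$. Then
$$\Theta_k=\frac{\omega\,\gamma^{\ell(m+1)+1/2}}{(2\pi)^{\frac{n+1}2}(4\pi a)^{\frac{m(m+1)}4+\frac{m\ell}2}}\int_{Q>0}\det Q\;e^{-\operatorname{tr}Q/\sigma}\;\mathbb EL(Q,T)\,dQ. \tag{1}$$

Write $\chi(u)=(2\pi)^{-(n+1)/2}\mathrm{He}_{n-1}(u)e^{-u^2/2}$, where $\mathrm{He}_{n-1}$ is the monic Hermite polynomial for the weight $e^{-u^2/2}$.

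**Corollary 3.** Assume (I).

1. $\beta_0(u)=\chi(u)+(\Theta_1+o(1))\,u^{3n-14}e^{-\kappa_2u^2/2}$. The same holds for $c_Z(u)$, with $2\Theta_1$ in place of $\Theta_1$ when $n=2$.
2. $\nu_{B^n}(u)-\chi(u)$ is $\kappa_2$-negligible.
3. For $1\le k\le\frac{n-1}2$, the density of components of $Z_u$ diffeomorphic to $S^k\times S^{n-1-k}$ is asymptotic to $\beta_k(u)$.
4. At very low levels, $\beta_0(-u)\sim\Theta_{n-1}u^{-3-n(n+3)/2}e^{-\kappa_nu^2/2}$.

So the Euler characteristic approximates the number of balls exponentially better than it approximates the number of components.

For Bargmann–Fock, $\kappa_m=1+m/2$. Up to the constants (1), annuli in $\mathbb R^2$ have density $u^{-8}e^{-u^2}$. In $\mathbb R^3$, solid tori have density $u^{-5}e^{-u^2}$ and spherical shells have density $u^{-12}e^{-5u^2/4}$.

The Morse inequality for $\beta_k$ gives only the exponent $\kappa_k$. To reach $\kappa_{k+1}$, we show that the cheapest way to create a $k$-cycle is to perturb a maximum that is degenerate in $k+1$ directions (§4). We then classify these perturbations (§5) and count them (§6). General singular strata, and exact asymptotics for types other than those listed, are not treated.

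## 2. Tools

The *index* of a critical point is the number of **positive** eigenvalues of its Hessian. Thus a non-degenerate critical point of index $j$ attaches a $j$-handle to the superlevel set as the level decreases.

An **$m$-point** of $g$ is a critical point where the Hessian is positive semidefinite on some $m$-dimensional subspace. Having no $m$-point in a given compact set is a $C^2$-open condition.

For fixed $u$, our fields are almost surely Morse with $u$ as a regular value [AT, Chapter 11].

**Lemma 4.** Let $g$ be $C^2$, and let $U$ be a relatively compact union of components of $\{g>s\}$. Suppose $\overline U$ contains no $(k+1)$-point. Then $H_j(U)=0$ for $j>k$, and $H_k(U\cap\{g>t\})\to H_k(U)$ is injective for $t>s$.

*Proof.* Suppose a $k$-cycle $\zeta$ in $U\cap\{g>t\}$ bounds a chain in $U$. For some $\delta>0$, we have $g>t+3\delta$ on $\zeta$ and $g>s+3\delta$ on the chain. Choose a smooth Morse function $\tilde g$ with $|\tilde g-g|<\delta$ and no $(k+1)$-point on $\overline U$. Choose regular values $s'\in(s+\delta,s+2\delta)$ and $t'\in(t+\delta,t+2\delta)$ with $s'<t'$.

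The compact manifold $U\cap\{\tilde g\ge s'\}$ is obtained from $U\cap\{\tilde g\ge t'\}$ by attaching handles of index at most $k$. Such handles kill no $k$-dimensional class. Hence $\zeta$ bounds in $U\cap\{\tilde g\ge t'\}\subset\{g>t\}$.

Likewise, any cycle in $U$ lies in a handlebody contained in $U$ with handles of index at most $k$. This gives the vanishing statement. ∎

We also use the following standard fact.

**(B)** A compact connected manifold built from $0$- and $1$-handles and having $b_1=0$ is a ball, because its handles form a tree.

In the compact setting, let $\mathcal X$ be the space of $C^3$ functions on a compact neighbourhood of $M$. Let $\operatorname{Cr}(f)$ be the total number of critical points of the restrictions of $f$ to the faces of $M$, including its interior.

In the Euclidean setting, let $\mathcal X=C^\infty(\mathbb R^n)$. For Borel $F\subset\mathcal X$, let $\Lambda_u(F)$ be the intensity of critical points $x$ with $f(x+\cdot)/u\in F$. The weighted Kac–Rice formula [AW, Theorem 6.4] gives
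$$\Lambda_u(F)=(2\pi)^{-n/2}\,\mathbb E\big[\,|\det\nabla^2f(0)|\,\mathbf 1_{f/u\in F}\ \big|\ \nabla f(0)=0\big].\tag2$$
It extends from continuous weights to Borel sets because both sides are finite measures.

Suppose $\phi(C)$ points are attached to each bounded component $C$, equivariantly under translations. By Campbell's formula and dominated convergence, the density of $\phi$ exists and equals the intensity of these points. We use this without further comment.

Balls of $\mathcal H$ are compact in $\mathcal X$, and the Gaussian large deviation principle holds [Bo, §§3.2, 4.9]. It says that $-\inf_{F\cap\mathcal H}\|h\|^2$ is an asymptotic upper bound for $2u^{-2}\log\mathbb P(f/u\in F)$ when $F$ is closed, and an asymptotic lower bound when $F$ is open.

**Lemma 5.** Suppose $\overline F$ contains no $h\in\mathcal H$ with $\|h\|^2\le\kappa$. Then $\mathbb E[\operatorname{Cr}(f)\mathbf 1_{f/u\in F}]$, respectively $\Lambda_u(F)$, is $\kappa$-negligible.

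*Proof.* By compactness, there is a neighbourhood $\mathcal O$ of $0$ such that $F'=\overline{F+\mathcal O}$ still misses $\{\|h\|^2\le\kappa\}$. By compactness again, $\inf_{F'\cap\mathcal H}\|h\|^2>\kappa$. So $\mathbb P(f/u\in F')$ is $\kappa$-negligible.

Let $f^x=f-\mathbb E[f\mid\nabla f(x)]$, with the gradient taken along the face containing $x$. This field is independent of $\nabla f(x)$ and has the law of $f$ given $\nabla f(x)=0$. For large $u$, uniformly for $x$ in a compact set,
$$\mathbb P(f^x/u\in F)\;\mathbb P(|\nabla f(x)|\le1)\le\mathbb P(f/u\in F').$$
The Hessian determinant has bounded conditional moments of all orders. The Kac–Rice formula and Hölder's inequality finish the proof. ∎

## 3. Proof of Theorem 1

**Part (b).** Convexity of high clusters is an idea of Nosko; see [CHS]. We use it in charts adapted to $M$.

If $\|h\|\le1$, then $h\le1$. Equality at $x$ forces $h=\mathbb E[f(x)f(\cdot)]$, which has a non-degenerate maximum at $x$. So $\{h\ge1\}\cap M$ is finite. Around its points choose disjoint closed coordinate balls $D_i$ in which $M\cap D_i$ is convex and $\nabla^2h<0$.

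For $g$ near $h$, the set $\{g\ge1\}\cap M$ is a disjoint union of compact convex subsets of the $D_i$. Each non-empty one has non-empty interior, and hence is a topological ball, unless $1$ is a critical value of $g$ on a face. For $g=f/u$ this exception has probability zero.

The number of balls equals $\chi$ when all components are balls. In general the difference is $O(\operatorname{Cr}(f))$ by stratified Morse theory [GM]. Lemma 5 with $\kappa=1$ proves (b). It also shows that the expected number of other components is $1$-negligible, which gives $J_1>1$ once the limits in (a) are proved.

**Part (a), lower bounds.** Suppose $H_j(\{h>1\})\neq0$. For some $\delta>0$, a $j$-cycle in $\{h>1+3\delta\}$ does not bound in $\{h>1\}$. If $\|g-h\|_\infty<\delta$, then $\{g\ge1+\delta\}$ lies between these two sets, so its $H_j$ is non-zero. Thus $H_j(\{g\ge1\})\ne0$ for all $g$ near $h/(1+\delta)$. The large deviation lower bound gives both lower bounds.

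**Part (a), upper bounds.** We first claim that if $\|h\|^2<J_k$, then $h$ has no $(k+1)$-point in $\{h\ge1\}$.

Suppose $x$ is such a point. By non-degeneracy, some $\varphi\in\mathcal H$ has $d\varphi(x)=0$ and $\nabla^2\varphi(x)>0$. A small perturbation $(1+\eta)h+\eta'\varphi$ has a non-degenerate critical point of index $j\ge k+1$ with value above $1$.

Choose a finite-dimensional subspace of $\mathcal H$ whose differentials span every cotangent space. By Sard's theorem, a further small perturbation from this subspace gives a Morse function $h'$ with $\|h'\|^2<J_k$ and a critical point of index $j$ at a level $t>1$. For small $\delta$,
$$H_j(\{h'>t-\delta\},\{h'>t+\delta\})\ne0.$$
So one of the two sets has homology in degree $j$ or $j-1$. Dividing $h'$ by the corresponding level $t\pm\delta>1$ contradicts the definition of $J_k$. This proves the claim.

Now let $\|h\|^2\le\kappa<J_k$, and choose a small $\varepsilon>0$ with $\|h/(1-3\varepsilon)\|^2<J_k$. Then $H_k(\{h>1-\varepsilon\})=0$, and $h$ has no $(k+1)$-point in $\{h\ge1-3\varepsilon\}$. Every $g$ near $h$ therefore has no $(k+1)$-point in $\{g\ge1-2\varepsilon\}$, and satisfies
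$$\{g>1\}\subset\{h>1-\varepsilon\}\subset\{g>1-2\varepsilon\}.$$
The composite map on $H_k$ is zero, and it is injective by Lemma 4. With the vanishing part of Lemma 4, this gives $H_j(\{g>1\})=0$ for all $j\ge k$.

If $k=1$ and $g$ is Morse with regular value $1$, then (B) shows that all components of $\{g\ge1\}$ are balls.

The quantities $\sum b_j$, $N-N_{B^n}$, $|N-\chi|$ and $|N_{B^n}-\chi|$ are all at most $\operatorname{Cr}(f)$. Lemma 5 gives the upper bounds. The final assertion of (a) follows from the second limit. ∎

## 4. The cheapest way to create a cycle

From now on assume (I). Fix $k,m,\ell$ as in Theorem 2, and write $\kappa=\kappa_m$.

Let $\xi$ be distributed according to the spectral measure, and let $\xi_V$ be its projection on an $m$-plane $V$. By isotropy,
$$\mathbb E|\xi_V|^2=m,\qquad\mathbb E|\xi_V|^4=m(m+2)a,\qquad\mathbb E|\xi_V|^6=m(m+2)(m+4)b .$$
Cauchy–Schwarz gives $\sigma_m\ge0$ and $(m+4)b\ge(m+2)a^2$. Equality in either would force $|\xi_V|$ to take only one non-zero value. Then $K|_V$ would be a constant plus a positive multiple of the Fourier transform of the uniform measure on a sphere, which is not monotone. So $\sigma_m>0$ for all $1\le m\le n$, and $c>0$.

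Let $\Delta_V$ be the Laplacian along $V$, and define
$$h_V=\kappa K+\sigma^{-1}\Delta_VK,\qquad\text{so that}\qquad\langle h_V,h\rangle=\kappa h(0)+\sigma^{-1}\Delta_Vh(0)\quad(h\in\mathcal H).\tag3$$
Write $x=(y,z)\in V\oplus V^\perp$. The expansion of $K$ gives
$$h_V(y,z)=1-\tfrac\gamma2|z|^2+O(|x|^4),\qquad h_V(y,0)=1-c|y|^4+O(|y|^6).\tag4$$
By (3) and (4), $\|h_V\|^2=\kappa$. Near $0$ the function $h_V$ is even and strictly concave in $z$, so $0$ is a strict local maximum.

**Lemma 6.** If $h\in\mathcal H$ has an $m$-point $x$ with $h(x)\ge1$, then $\|h\|^2\ge\kappa$. Equality forces $h=h_V(\cdot-x)$ for some $V$.

*Proof.* Choose $V$ on which $\nabla^2h(x)\ge0$. By (3), $\langle h_V(\cdot-x),h\rangle\ge\kappa$. Apply Cauchy–Schwarz. ∎

Let $C(g)$ be the component of $0$ in $\{g\ge1\}$, and let $U(g,s)$ be the component of $0$ in $\{g>s\}$. Let $\mathcal G\subset\mathcal X$ be the set of Morse functions with regular value $1$ and $g(0)>1$.

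Each $h\in\mathcal H$ satisfies $\|h\|_\infty\le\|h\|$ and $\|\nabla h\|_\infty\le\|h\|$. It also tends to $0$ at infinity, being a uniform limit of finite combinations of translates of $K$.

Suppose $h(0)\ge1$. Then $C(h)$ is a component of the compact set $\{h\ge1\}$. Hence it has arbitrarily small bounded open neighbourhoods on whose boundary $h<1$. This gives:

**(S)** For each open $O\supset C(h)$ there is $\varepsilon>0$ such that $\overline{U(g,1-\varepsilon)}$ is a compact subset of $O$ for all $g$ near $h$ in $\mathcal X$.

Call $h$ *tame* if $C(h)$ contains no $m$-point of $h$. In that case, shrinking $O$ shows that $\overline{U(g,1-\varepsilon)}$ contains no $m$-point of $g$, for small $\varepsilon$ and $g$ near $h$.

**Proposition 7.** Let $\|h\|^2\le\kappa$, and suppose $h$ is none of the $h_V$. For every $g\in\mathcal G$ near $h$, the set $C(g)$ is compact, contains no $m$-point of $g$, and has $H_k(C(g))=0$.

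*Proof.* We may assume $h(0)\ge1$. Then $h$ is tame. Otherwise Lemma 6 gives $h=h_V(\cdot-x)$ with $x\in C(h)$. Since $x$ is a strict local maximum at level $1$, we get $C(h)=\{x\}$ and so $x=0$, which is excluded.

Put $A=C(h)$. We shrink $A$ to a point without raising the norm above $\|h\|$, using equilibrium potentials. These also describe the large deviations in [AMS, AS].

*Step 1: a path of tame functions.* For $\lambda\in[0,1]$ consider the functions $\int K(\cdot-\lambda x)\,d\mu(x)$, where $\mu$ is a probability measure on $A$. They form a compact convex subset of $\mathcal H$ that varies continuously with $\lambda$ in the Hausdorff distance. Its point $p_\lambda$ of least norm is therefore continuous in $\lambda$, and
$$e(\lambda):=\|p_\lambda\|^2=\min_\mu\iint K(\lambda(x-x'))\,d\mu(x)\,d\mu(x')>0 .$$
Minimality gives $p_\lambda(\lambda x)=\langle p_\lambda,K(\cdot-\lambda x)\rangle\ge e(\lambda)$ for $x\in A$. So $v_\lambda=p_\lambda/e(\lambda)$ satisfies
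$$v_\lambda\ge1\text{ on }\lambda A,\qquad\|v_\lambda\|^2=1/e(\lambda).$$

Since $h\ge1$ on $A$, we have $\langle h,v_1\rangle\ge\|v_1\|^2$. Hence $\|h\|^2\ge\|v_1\|^2+\|h-v_1\|^2$. Every point of the segment $[h,v_1]$ other than $h$ therefore has squared norm less than $\kappa$.

We also have $\|v_\lambda\|^2<\kappa$ for $\lambda<1$. Indeed, if a minimiser for $e(\lambda)$ is a point mass, then $\|v_\lambda\|^2=1<\kappa$. Otherwise the strict monotonicity of $K$ gives $e(\lambda)>e(1)\ge1/\kappa$.

Follow the segment from $h$ to $v_1$, and then follow $v_\lambda$ as $\lambda$ decreases to $0$. This gives a continuous path $(h_t,\lambda_t)$, $0\le t\le1$, with
$$h_0=h,\qquad\lambda_0=1,\qquad\lambda_1=0,\qquad h_t\ge1\text{ on }\lambda_tA,\qquad\|h_t\|^2\le\kappa.$$
Each $h_t$ either equals $h$ or has $\|h_t\|^2<\kappa$. By Lemma 6, each $h_t$ is tame.

*Step 2: transporting cycles.* By (S) and compactness of the path, there is $\varepsilon>0$ such that $\overline{U(g,1-2\varepsilon)}$ is compact and has no $m$-point of $g$, for all $g$ near the path. By Lemma 4, for such $g$,
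$$H_k(U(g,s))\to H_k(U(g,1-2\varepsilon))\ \text{ is injective whenever }1-2\varepsilon<s<g(0).\tag5$$

Let $O$ be the open $\varepsilon/\sqrt\kappa$-neighbourhood of $A$. It is connected, and the $h_t$ are $\sqrt\kappa$-Lipschitz. So $\lambda_tO\subset U(h_t,1-\varepsilon)$.

Fix a $k$-cycle $\zeta$ in $O$. Call $t$ *good* if $\lambda_t\zeta$ bounds in $U(h_t,1-\varepsilon)$. The time $t=1$ is good, because $\lambda_1=0$ and $k\ge1$.

Choose $\eta>0$ so that $\|h_t-h_{t'}\|_\infty<\varepsilon$ whenever $|t-t'|\le\eta$. Suppose $t$ is good and $|t-t'|\le\eta$. For every $t''$ between $t$ and $t'$,
$$U(h_{t''},1-\varepsilon)\subset U(h_{t'},1-2\varepsilon).$$
The right-hand set thus contains both the homotopy $\lambda_{t''}\zeta$ and a chain bounded by $\lambda_t\zeta$. So $\lambda_{t'}\zeta$ bounds there, and $t'$ is good by (5). It follows that $t=0$ is good: every $k$-cycle in $O$ bounds in $U(h,1-\varepsilon)$.

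*Step 3.* For $g\in\mathcal G$ near $h$,
$$U(g,1)\subset O\subset U(h,1-\varepsilon)\subset U(g,1-2\varepsilon).$$
The composite map on $H_k$ is zero by Step 2 and injective by (5). Hence $H_k(U(g,1))=0$. Finally, $U(g,1)$ is the interior of the manifold $C(g)$, and $C(g)\subset U(g,1-2\varepsilon)$. ∎

## 5. Topology near $h_V$

Let $\Pi_V=\{|y|\le\rho,\ |z|\le\rho\}$. By (4), every small $\rho\in(0,1/4)$ has these properties:

- $h_V<1$ on $\overline{B}_{2\rho}\setminus\{0\}$;
- $\nabla_z^2h_V<0$ on $\Pi_V$;
- $\partial_\theta^4h_V(y,0)\le-18c$ for $|y|\le\rho$ and unit vectors $\theta\in V$.

Fix such a $\rho$. Let $\mathcal N_V=\{g:\|g-h_V\|_{C^5(B_1)}<\delta\}$, where derivatives are measured in operator norm and $\delta$ is small.

For $g\in\mathcal N_V$, the function $z\mapsto g(y,z)$ is strictly concave on $\Pi_V$ and has an interior maximiser $z_g(y)$. Put $\bar g(y)=g(y,z_g(y))$; if $\ell=0$, simply $\bar g=g$. By the implicit function theorem, $z_g\to0$ and $\bar g\to h_V|_V$ in $C^4$ as $g\to h_V$ in $C^5$. So for small $\delta$,
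$$\partial_\theta^4\bar g\le-12c,\qquad X(g):=\{g\ge1\}\cap\overline B_{2\rho}\subset B_{\rho/4}.\tag6$$
Critical points of $g$ in $\Pi_V$ correspond to those of $\bar g$, with the same value, index and nullity.

If $x_0=(y_0,z_g(y_0))$ is a critical point of index $m$, define
$$\tau(g)=\min_{|\theta|=1}\ \max_{r\ge0,\ |y_0+r\theta|\le\rho}\ \bar g(y_0+r\theta).$$

**Lemma 8.** Let $g\in\mathcal N_V$ be Morse with regular value $1$.

1. There is at most one critical point $x_0$ of index $m$ in $\Pi_V$.
2. If $x_0$ exists and $g(x_0)<1<\tau(g)$, then $X(g)$ is diffeomorphic to $\Sigma_k$.
3. Otherwise $H_k(X(g))=0$, and if $k=1$ then every component of $X(g)$ is a ball.

*Proof.* Let $Y=\{\bar g\ge1\}\subset V$. Consider the functions
$$(1-s)g+s\big(\bar g(y)-|z-z_g(y)|^2\big),\qquad0\le s\le1.$$
They are strictly concave in $z$, with the same maximiser and maximum as $g$. So $1$ is a regular value of each. For small $\delta$ they are all less than $1$ on $\partial\Pi_V$. By isotopy, $X(g)$ is diffeomorphic to $\{(y,w):|w|^2\le\bar g(y)-1\}$. This is $Y\times B^\ell$ with its corner rounded.

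Suppose $x_0$ exists, and let $\psi(r)=\bar g(y_0+r\theta)$. By (6), the function
$$\psi'(r)/r=\int_0^1\psi''(sr)\,ds$$
is strictly concave, and it is positive at $r=0$. So $\psi$ has at most one critical point with $r>0$, and that point is a non-degenerate maximum. Hence $\bar g$ has no other critical point of index $m$. This proves (1).

Under the hypothesis of (2), each ray from $y_0$ meets $Y$ in an interval $[r_-(\theta),r_+(\theta)]$ with $0<r_-<r_+$. The derivative $\psi'$ is non-zero at both ends, so $r_\pm$ are smooth. Thus $Y\cong S^k\times[0,1]$, which proves (2).

Suppose $H_k(Y)\ne0$. Since $\dim V=k+1$, Alexander duality gives a bounded component $\Omega$ of $V\setminus Y$. It contains a local minimum $y_0$ of $\bar g$ with $\bar g(y_0)<1$. As $1$ is a regular value, $\bar g>1$ just outside $\overline\Omega$. Every ray from $y_0$ leaves $\overline\Omega$, so $\tau(g)>1$, and we are in case (2).

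Finally, a compact connected planar surface with $b_1=0$ is a disc. This proves (3). ∎

Let $\mathcal E$ be the set of $g$ such that:

- $0$ is a non-degenerate critical point of $g$ of index $m$;
- $g\in\mathcal N_V$, where $V$ is the positive eigenspace of $\nabla^2g(0)$;
- $g(0)<1<\tau(g)$.

**Proposition 9.** We have $\Lambda_u(\mathcal E)\le\nu_{\Sigma_k}(u)\le\beta_k(u)$, and $\beta_k(u)-\Lambda_u(\mathcal E)$ is $\kappa$-negligible.

*Proof.* If $g=f(x+\cdot)/u\in\mathcal E$, then $x+X(g)$ is a component of $E_u$ of type $\Sigma_k$. Say that $x$ *marks* this component. Two marks of one component are within $\rho/2$ of each other, so they coincide by Lemma 8(1). This proves the inequalities.

Let $\mathcal N'=\bigcup_V\{g:\|g-h_V\|_{C^6(B_2)}<\delta'\}$ with $\delta'\ll\delta$. Suppose $g\in\mathcal G\cap\mathcal N'$ and $H_k(C(g))\neq0$. Then case (2) of Lemma 8 holds, $C(g)=X(g)$, and $y_0$ lies in the convex hull of $Y$.

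As $\delta'\to0$, the set $Y$ shrinks to $0$, so $x_0\to0$ uniformly in $g$. Hence $g(x_0+\cdot)\to h_V$ in $C^5(B_1)$. By (4), the positive eigenspace $V'$ of $\nabla^2g(x_0)$ tends to $V$. So for small $\delta'$ we have $g(x_0+\cdot)\in\mathcal N_{V'}$, and $X(g(x_0+\cdot))$ has $C(g)-x_0$ as a component. Lemma 8, applied with $V'$, gives $g(x_0+\cdot)\in\mathcal E$. Thus the component is marked.

Consequently, if a bounded component with $b_k>0$ is unmarked, each of its critical points $x$ satisfies
$$f(x+\cdot)/u\in F:=\{g\in\mathcal G\setminus\mathcal N':H_k(C(g))\ne0\}.$$
The Morse inequality gives $\beta_k(u)\le\Lambda_u(\mathcal E)+\Lambda_u(F)$. By Proposition 7 and the openness of $\mathcal N'$, the set $\overline F$ misses $\{\|h\|^2\le\kappa\}$. Apply Lemma 5. ∎

## 6. Proof of Theorem 2

It remains to evaluate $\Lambda_u(\mathcal E)$.

**Regression.** The variables $f(0)$, $\nabla f(0)$ and $G=\nabla^2f(0)+f(0)I$ are independent. For symmetric $A$,
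$$\operatorname{Var}\operatorname{tr}(GA)=2a\operatorname{tr}A^2+(a-1)(\operatorname{tr}A)^2.$$
So the covariance of $G$ has eigenvalue $2a$ on traceless matrices and $\sigma_n$ on multiples of $I$. The density of $(f(0),\nabla^2f(0))$ at $(t,S)$ is therefore $Z^{-1}e^{-q(t,S)/2}$, where
$$q(t,S)=t^2+\frac1{2a}\Big(\operatorname{tr}\big[(S+tI)^2\big]-\frac{a-1}{\sigma_n}\big[\operatorname{tr}(S+tI)\big]^2\Big),\qquad Z=\sqrt{2\pi}\,(4\pi a)^{\frac{n(n+1)}4}\sqrt{\frac{\sigma_n}{2a}} .$$

Given $(f,\nabla f,\nabla^2f)(0)=(t,0,S)$, the field has the law of $\Phi(t,S)+f_0$. Here $\Phi(t,S)$ is the linear combination of $K$ and the $\partial_{ij}K$ with value $t$ and Hessian $S$ at $0$. It is even, and $\|\Phi(t,S)\|^2=q(t,S)$.

The residual $f_0$ has zero $2$-jet at $0$, and its law is rotation invariant and independent of $(t,S)$. Its cubic Taylor term, restricted to an $m$-plane, has the law of $T$. This follows by regressing the third derivatives on $\nabla f(0)$, using
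$$\mathbb E\langle\xi,y\rangle^3\langle\xi,y'\rangle^3=b\big(6\langle y,y'\rangle^3+9|y|^2|y'|^2\langle y,y'\rangle\big),\qquad\mathbb E\langle\xi,y\rangle^3\xi=3a|y|^2y .$$

Formula (2) becomes
$$\Lambda_u(\mathcal E)=\frac{(2\pi)^{-n/2}}Z\iint|\det S|\,e^{-q(t,S)/2}\;\mathbb P\Big(\frac{\Phi(t,S)+f_0}u\in\mathcal E\Big)\,dt\,dS.\tag7$$

**Change of variables.** Decompose $S$ into a positive block $S_+$ on an $m$-plane $V$ and a negative block $S_-$ on $V^\perp$, with eigenvalues $s_i^+$ and $s_j^-$. A rotation in the plane of the two corresponding eigenvectors moves $S$ at speed $\sqrt2\,(s_i^+-s_j^-)$.

The integrand in (7) is rotation invariant. So we may fix $V$ and replace $dS$ by
$$\omega\prod_{i,j}(s_i^+-s_j^-)\,dS_+\,dS_-,$$
where $\omega=2^{m\ell/2}\operatorname{vol}\operatorname{Gr}(m,n)$ is the constant defined in §1. Now substitute
$$t=u-s/u^3,\qquad S_+=Q/u,\qquad S_-=-\gamma uI+W .$$
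Then $dt\,dS_+\,dS_-=u^{-3-m(m+1)/2}\,ds\,dQ\,dW$. Also
$$|\det S|\prod_{i,j}(s_i^+-s_j^-)=u^{-m}(\gamma u)^{\ell(m+1)}\det Q\cdot j_u,\tag8$$
where $j_u\to1$ pointwise. On the support of the integrand $\|S\|=O(u)$, so $j_u$ is uniformly bounded there.

By (4), $\Phi(t,S)=uh_V+w_u$ with $w_u=\Phi(-s/u^3,\operatorname{diag}(Q/u,W))$. By (3),
$$e^{-q(t,S)/2}=e^{-\kappa u^2/2}\exp\Big(\frac{\kappa s}{u^2}-\frac{\operatorname{tr}Q}\sigma-\frac{\|w_u\|^2}2\Big).\tag9$$

**The rescaled event.** Let $g=h_V+(w_u+f_0)/u$, and suppose $g\in\mathcal N_V$. Put
$$P_u(y)=u^3\big(u\bar g(y/u)-t\big),\qquad|y|\le\rho u.$$
The Hessian $S$ is block diagonal, so $\bar g(y)=g(y,0)+O(|y|^4)$. As $\Phi(t,S)$ is even, the third-order Taylor polynomial of $P_u$ is $\frac12\langle Qy,y\rangle+T(y)$, where $T$ is the cubic term of $f_0|_V$. By (6),
$$P_u(y)\le\tfrac12\langle Qy,y\rangle+T(y)-\tfrac c2|y|^4.\tag{10}$$
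The condition $g(0)<1<\tau(g)$ reads
$$0<s<L_u:=\min_{|\theta|=1}\ \max_{0\le r\le\rho u}P_u(r\theta).$$

Fix $(s,Q,W,f_0)$ and let $u\to\infty$. Then $g\to h_V$, so eventually $g\in\mathcal N_V$, and $\bar g\to h_V|_V$ in $C^4$. By Taylor's formula,
$$P_u(y)\to\tfrac12\langle Qy,y\rangle+T(y)-c|y|^4$$
locally uniformly. By (10), the maxima along rays are attained in a fixed bounded set. So $L_u\to L(Q,T)$, and $\mathbf 1_{g\in\mathcal E}\to\mathbf 1_{0<s<L(Q,T)}$ almost everywhere.

**Domination.** Since $T$ is odd, some unit vector $\theta$ has $T(\theta)\le0$. Then (10) gives $L_u\le(\operatorname{tr}Q)^2/(8c)$.

On $\mathcal N_V$ we have $\operatorname{tr}Q=u^2\Delta_Vg(0)\le m\delta u^2$. So, if $\delta$ was chosen small enough, on $\mathcal E$ we have
$$\frac{\kappa s}{u^2}\le\frac{\kappa m\delta}{8c}\operatorname{tr}Q\le\frac{\operatorname{tr}Q}{2\sigma}.$$
Moreover $\|w_u\|^2\ge2\eta\operatorname{tr}W^2$ for some fixed $\eta>0$, since $q$ is positive definite.

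After removing $e^{-\kappa u^2/2}$ and the power of $u$, the integrand is therefore at most a constant times
$$\det Q\;e^{-\operatorname{tr}Q/(2\sigma)-\eta\operatorname{tr}W^2}\;\mathbf 1_{0<s<(\operatorname{tr}Q)^2/(8c)}.$$
This is integrable over $s$, $W$ and $Q>0$.

**The limit.** The total power of $u$ is $\alpha=\ell(m+1)-m(m+3)/2-3$. Dominated convergence in (7)–(9) gives
$$\frac{\Lambda_u(\mathcal E)}{u^\alpha e^{-\kappa u^2/2}}\to\frac{\omega\gamma^{\ell(m+1)}}{(2\pi)^{n/2}Z}\int e^{-q(0,\operatorname{diag}(0,W))/2}\,dW\int_{Q>0}\det Q\,e^{-\operatorname{tr}Q/\sigma}\,\mathbb EL(Q,T)\,dQ .$$

The quadratic form in $W$ has eigenvalue $1/(2a)$ on traceless matrices and $\sigma/(2a\sigma_n)$ on scalar matrices. So the $W$-integral equals $(4\pi a)^{\ell(\ell+1)/4}\sqrt{\sigma_n/\sigma}$, a formula that is also correct for $\ell=0$. The limit is thus the constant (1). It is positive and finite because $0<L(Q,T)\le(\operatorname{tr}Q)^2/(16c)$.

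Together with Proposition 9, this proves the statements about densities.

For a bounded open set $D$, the expected number of components of type $\Sigma_k$ contained in $D$ lies between $|\{x:x+B_\rho\subset D\}|\,\Lambda_u(\mathcal E)$ and $|D|\,\nu_{\Sigma_k}(u)$. Since $\rho$ can be taken arbitrarily small, the last assertion follows. ∎

## 7. Proof of Corollary 3

**Unbounded components.** By (S), the closure of $\{g\in\mathcal G:C(g)\text{ is unbounded}\}$ misses $\mathcal H$. Let $\iota(u)$ be the intensity of critical points lying in unbounded components of $E_u$. By Lemma 5, $\iota$ is $\kappa'$-negligible for every $\kappa'$.

Let $E^\infty$ be the union of the unbounded components. Each compact component of $\partial E^\infty$ inside $B_R$ encloses its own bounded component of $\mathbb R^n\setminus(E^\infty\cap\overline B_R)$. By Alexander duality there are at most $b_{n-1}(E^\infty\cap\overline B_R)$ of them.

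By the Morse inequalities with boundary, this number is at most the number of critical points of $f$ in $E^\infty\cap B_R$ plus the number of critical points of $f|_{\partial B_R}$. The latter has mean $O(R^{n-1})$ by Kac–Rice. So compact components of $\partial E^\infty$ have density at most $\iota(u)$, and can be ignored.

**Part 1.** The alternating sum of the intensities of critical points above $u$ equals $\chi(u)$ [AT, Lemma 11.7.1]. Applying Morse's formula to each bounded component gives
$$\sum_{j=0}^{n-1}(-1)^j\beta_j(u)=\chi(u)+O(\iota(u)).\tag{11}$$
By Theorem 2, $\beta_j=o(\beta_1)$ for $j\ge2$. Hence $\beta_0-\chi\sim\beta_1$.

For a compact smooth domain $C\subset\mathbb R^n$, Alexander duality gives
$$b_j(\partial C)=b_j(C)+b_{n-1-j}(C).\tag{12}$$
Thus $c_Z=\beta_0+\beta_{n-1}+O(\iota)$, which proves part 1.

**Part 2.** Let $F$ be the set of $g\in\mathcal G$ for which $C(g)$ is diffeomorphic to neither $B^n$ nor $\Sigma_1$. Proposition 7, (B) and Lemma 8, with $k=1$, show that $\overline F$ misses $\{\|h\|^2\le\kappa_2\}$.

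Since $\chi(\Sigma_1)=0$, equation (11) gives $|\nu_{B^n}(u)-\chi(u)|\le\Lambda_u(F)+O(\iota(u))$. Apply Lemma 5.

**Part 3.** Each component of type $\Sigma_k$ contributes exactly one copy of $S^k\times S^{n-1-k}$. By (12), the other bounded components contribute a density of at most $2(\beta_k-\nu_{\Sigma_k})+\sum_{j>k}\beta_j$. This is $o(\beta_k)$ by Theorem 2.

**Part 4.** By symmetry, $\beta_0(-u)$ is the density of bounded components of $\{f\le u\}$. Through their outer boundaries, these correspond bijectively to the compact components of $Z_u$ that have $f>u$ just outside. A bounded component $C$ of $E_u$ has exactly $b_{n-1}(C)$ such boundary components. Hence $\beta_0(-u)=\beta_{n-1}(u)+O(\iota(u))$, and Theorem 2 applies. ∎
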